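\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\sD{\mathcal{D}}
\def\Kb{\overline{K}}
\def\la{\lambda}
\def\La{\Lambda}

\begin{document}
\title[A short proof of rank-two recurrence]{A short proof of the rank-two recurrence theorem for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f,g,c\in\C[z]$, where $f$ and $g$ are non-constant and not both of degree one. G.-R.~Zhang proved that the pairs $(m,n)$ for which
\[f^{\circ m}(\la)=g^{\circ n}(\la)=c(\la)\]
has a solution $\la\in\C$ form a semi-linear set. We give a short proof of this theorem. One Vandermonde estimate, combined with the product formula, replaces the comparison of canonical heights, the dynamical Manin--Mumford theorem and the torsion point theorem. The rank-one theorem of Yang and Zhong is not used.
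\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A theorem of Zhang}
We write $\phi^{\circ n}$ for the $n$-fold composite of a self-map $\phi$, so that $\phi^{\circ0}$ is the identity. A subset of $\Z_{\geq0}^k$ is \emph{semi-linear} if it is a finite union of translates of finitely generated submonoids of $\Z_{\geq0}^k$. Given $f,g,c\in\C[z]$, we call $\la\in\C$ a \emph{solution} for the pair $(m,n)\in\Z_{\geq0}^2$ if
\begin{equation}\label{system}
f^{\circ m}(\la)=g^{\circ n}(\la)=c(\la).
\end{equation}
The pairs that have a solution form the \emph{rank-two recurrence set} $S=S^2_{f,g,c}$. The main result of \cite{Zha26} is the following.

\begin{Thm}[{Zhang \cite[Theorem~1.5]{Zha26}}]\label{main}
Let $f,g,c\in\C[z]$. If $f$ and $g$ are non-constant and $\max\{\deg(f),\deg(g)\}\geq2$, then $S^2_{f,g,c}$ is semi-linear.
\end{Thm}

The corresponding rank-one statement, in which $m=n$, is due to Yang and Zhong \cite[Theorem~1.14]{YZ26}. It answers a special case of a question of Xie \cite{Xie26} of dynamical Mordell--Lang type. Both theorems build on work of Hsia--Tucker \cite{HT17} and Noytaptim--Zhong \cite{NZ25} on the finiteness of the set of solutions.

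The conclusion can fail when $f$ and $g$ both have degree one \cite[Example~1.6]{Zha26}, but it survives in the following case.

\begin{Thm}[{Zhang \cite[Theorem~1.7]{Zha26}}]\label{linear}
If $\deg(f)=\deg(g)=\deg(c)=1$, then $S^2_{f,g,c}$ is semi-linear.
\end{Thm}

\subsection{Our simplification}
This article gives a shorter and more elementary proof of Theorem~\ref{main}. The proof in \cite{Zha26}, which is the only earlier one known to us, compares $f$ with $g$ through results on canonical heights and canonical measures from \cite{NZ25,Bak09,BD11,YZ21,Zdu90}. It determines $c$ by the dynamical Manin--Mumford theorem of \cite{GNY19} and the torsion point theorem. It also quotes \cite{YZ26} for the pairs with $\deg(f^{\circ m})=\deg(g^{\circ n})$, and \cite{HT17} for the case $\deg(g)=1$.

We need none of these results. From \cite{Zha26} we keep two classical inputs, the Ginsburg--Spanier theorem and the classification of polynomials with a given Julia set. Beyond these, we use the product formula and Northcott property of a finitely generated field, and textbook potential theory in $\C$. The saving comes from three observations.
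\begin{enumerate}
\item One statement, Proposition~\ref{rigid}, shows that $g$ has the Julia set of $f$ and also that $c$ preserves it. Its proof is the same for exceptional and non-exceptional maps, and for algebraic and transcendental coefficients.
\item For constant $c$, membership in $S$ is the single equality \eqref{criterion} between two points of a finite set, whatever the type of $f$.
\item For non-constant $c$, a fixed finite set of values of $\la$ accounts for all large pairs in $S$ with $f^{\circ m}\neq g^{\circ n}$. This holds even for Chebyshev polynomials, so $S$ never has to be computed.
\end{enumerate}

\subsubsection*{Ideas taken from earlier work}
The passage from infinitely many solutions to a common Julia set, and the use of Northcott's property when $\deg(g)=1$, go back to \cite{HT17}. From \cite{YZ26,Zha26} we take the reductions in Lemma~\ref{reduce} and the idea that solutions with $\deg(f^{\circ m})\neq\deg(g^{\circ n})$ are preperiodic and so constrain $c$. The use of Presburger arithmetic, including the prime-by-prime treatment of greatest common divisors, is Zhang's.

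Proposition~\ref{rigid} is a variant of known consequences of equidistribution; compare \cite{GNY19,YZ21}. Its proof is Fekete's discriminant argument \cite{Fek23}. Baker and Hsia \cite{BH05} applied that argument to polynomial dynamics over global fields, and Benedetto \cite{Ben07} estimated Vandermonde determinants using iterates. Here it is carried out over Moriwaki's space of absolute values \cite{Mor00}.

\subsection*{Structure of the paper}
Elementary reductions occupy \S~\ref{secsemi}. All the arithmetic needed for Theorem~\ref{main} is in \S~\ref{secgreen}, which ends with a normal form for $(f,g,c)$. Theorem~\ref{main} is deduced in \S~\ref{secnormal} and \S~\ref{secmain}. For completeness, \S~\ref{seclinear} gives a brief, separate proof of Theorem~\ref{linear}.

Throughout, $f$ and $g$ are non-constant, and
\[d=\deg(f),\qquad e=\deg(g),\qquad t=\deg(c),\]
with $\deg(0)=0$. A pair $(m,n)$ is \emph{large} if $m>t$ and $n>t$. The leading coefficient of a polynomial $p$ is denoted by $\ell(p)$.

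\section{Semi-linear sets and return times}\label{secsemi}

\begin{Thm}[{Ginsburg--Spanier \cite[Theorem~1.3]{GS66}}]\label{GS}
The semi-linear subsets of $\Z_{\geq0}^k$ are exactly those that are first-order definable in $(\Z_{\geq0},+)$.
\end{Thm}
In particular, semi-linearity is preserved by finite Boolean operations, by products, and by preimages under the maps $(m,n)\mapsto\max\{0,im+jn\}$ with $i,j\in\Z$.

\begin{Lem}\label{return}
The following sets are semi-linear:
\begin{enumerate}
\item $\{k\geq0\colon\phi^{\circ k}(x)=y\}$, for any self-map $\phi$ of a set and any points $x,y$;
\item any submonoid of $\Z_{\geq0}^2$ that is contained in a line.
\end{enumerate}
\end{Lem}
\begin{proof}
If the set in (1) has two elements, then $y$ is periodic and the set is an arithmetic progression. The monoid in (2) embeds in $\Z_{\geq0}$, so it is finitely generated.
\end{proof}

The pairs having a given $\la$ as a solution form a product of two sets as in (1). We denote this semi-linear set by $S(\la)$.

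\begin{Lem}\label{reduce}
Let $\max\{d,e\}\geq2$. Suppose that there are a finite set $\La\subseteq\C$ and a semi-linear set $S_0\subseteq S$ such that every large pair in $S\setminus S_0$ has a solution in $\La$. Then $S$ is semi-linear.
\end{Lem}
\begin{proof}
The set $S$ is the union of $S_0$, the sets $S(\la)$ for $\la\in\La$, and finitely many of its rows and columns. By symmetry, it is enough to treat the row $\{n\colon(m,n)\in S\}$ for a fixed $m$.

If $f^{\circ m}\neq c$, only the finitely many roots of $f^{\circ m}-c$ can be solutions, and Lemma~\ref{return}~(1) applies. If $f^{\circ m}=c$, the row contains every $n$ with $e^n\neq t$, so it is cofinite unless $e=t=1$. In that case $d\geq2$, whence $m=0$ and $c=z$. The row is then $\Z_{\geq0}$ if $g$ has a fixed point, and $\{0\}$ if $g$ is a non-trivial translation.
\end{proof}
When we apply this lemma without naming $S_0$, we take $S_0=\emptyset$.

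\section{Coincidence of the Green functions}\label{secgreen}

\subsection{Small sets}
Let $K\subseteq\C$ be a finitely generated field, and let $\Kb$ be its algebraic closure in $\C$.

\begin{Thm}[{Moriwaki \cite{Mor00}; see \cite[\S~3]{Voj21}}]\label{places}
There are a measure space $M$ and absolute values $|\cdot|_v$ on $K$, indexed by $v\in M$, with the following properties.
\begin{enumerate}
\item Each $|\cdot|_v$ is either non-archimedean or equal to $|\sigma_v(\cdot)|$ for an embedding $\sigma_v\colon K\to\C$. The archimedean $v$ form a set of positive measure.
\item (Product formula.) For $a\in K^\times$, the function $v\mapsto\log|a|_v$ is integrable, with integral $0$.
\item (Northcott property.) For every $B$, only finitely many $a\in K$ satisfy $\int_M\log\max\{1,|a|_v\}\,dv\leq B$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Such a space can be written down directly. For $K=\Q(\xi_1,\dots,\xi_r)$, take the evaluations at the points of the unit torus with algebraically independent coordinates, with Haar probability measure. Add, with mass one each, the absolute value $\exp(\deg a)$ and the absolute values $\exp(-(\deg\pi+\mathrm{m}(\pi))\operatorname{ord}_\pi a)$. Here $\pi$ runs over the prime elements of $\Z[\xi_1,\dots,\xi_r]$ up to sign, and $\mathrm{m}$ is the logarithmic Mahler measure. Then (2) is unique factorization, and (3) holds because there are finitely many integer polynomials of bounded degree and Mahler measure. Both properties pass to finite extensions by means of norms and characteristic polynomials.
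\end{Rem}

Fix an extension of each $|\cdot|_v$ to $\Kb$; for archimedean $v$, do so by extending $\sigma_v$. A \emph{bound} is a function $R\colon M\to[1,\infty)$ whose logarithm is integrable. The functions $\max\{1,|a|_v\}$ with $a\in K$ are bounds, and so are finite products and maxima of bounds.

\begin{Def}
Let $f\in K[z]$ have degree $\geq2$. A set $X\subseteq\Kb$ is \emph{$f$-small} if there is a bound $R$ such that, for each $k\geq0$, all but finitely many $x\in X$ satisfy
\[|f^{\circ k}(x)|_v\leq R_v\quad\text{for every }v\in M.\]
\end{Def}

\begin{Lem}\label{small}
Let $f,c\in K[z]$ with $d\geq2$.
\begin{enumerate}
\item The preperiodic points of $f$ form an $f$-small set.
\item The roots of all the polynomials $f^{\circ m}-c$ with $m>t$ form an $f$-small set.
\item A Galois-stable $f$-small set of elements of bounded degree over $K$ is finite.
\end{enumerate}
\end{Lem}
\begin{proof}
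If $p,q\in K[z]$ and $\deg(p)>\deg(q)$, the triangle inequality gives $|p(x)|_v>|q(x)|_v$ as soon as
\[|x|_v>\max\{1,|2\deg(p)|_v\}\cdot\max_a|a/\ell(p)|_v,\]
where $a$ runs over the coefficients of $p$ and $q$. Hence there is a bound $R$ such that
\[|x|_v>R_v\quad\Longrightarrow\quad|f(x)|_v>|x|_v\ \text{ and }\ |f^{\circ(t+1)}(x)|_v>|c(x)|_v.\]
Once an orbit leaves the disc $|x|_v\leq R_v$, its absolute values increase strictly. This proves (1).

Let $f^{\circ m}(x)=c(x)$ with $m>t$. Then $|x|_v\leq R_v$, since otherwise $|f^{\circ m}(x)|_v\geq|f^{\circ(t+1)}(x)|_v>|c(x)|_v$. So $|f^{\circ m}(x)|_v=|c(x)|_v\leq R'_v$ for a bound $R'\geq R$ depending only on $R$ and $c$. It follows that $|f^{\circ k}(x)|_v\leq R'_v$ for all $k\leq m$. For a given $k$, only finitely many roots come from exponents $t<m<k$. This proves (2).

For (3), let the degrees be at most $D$, and let $R$ be a bound showing that the set is small. Apart from finitely many Galois orbits, the coefficients of the minimal polynomials have $v$-adic absolute value at most $(\max\{1,|2|_v\}R_v)^D$ for all $v$. The Northcott property leaves finitely many possibilities for them.
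\end{proof}

\subsection{The Vandermonde estimate}
The \emph{Green function} of a complex polynomial $f$ of degree $d\geq2$ is $G_f=\lim_k d^{-k}\log\max\{1,|f^{\circ k}|\}$. It is continuous, it vanishes exactly at the points with bounded orbit, and it is harmonic elsewhere. The boundary of its zero set is the Julia set $J(f)$, and
\[G_f(z)=\log|z|+\frac{\log|\ell(f)|}{d-1}+o(1)\qquad(z\to\infty).\]
We use three standard facts, for which we refer to \cite[Chapters~3--5]{Ran95}.
\begin{enumerate}
\item[(P1)] The capacity of a compact subset of $\C$ equals its transfinite diameter. It is continuous along decreasing sequences of compact sets.
\item[(P2)] On a compact set of positive capacity, exactly one probability measure $\mu$, the equilibrium measure, maximizes $\iint\log|x-y|\,d\mu\,d\mu$. The maximum is the logarithm of the capacity.
\item[(P3)] Let $G\geq0$ be continuous on $\C$ and harmonic off its zero set $E$, with $G(z)=\log|z|+o(1)$ at infinity. Then $E$ has capacity $1$, and $G$ is the logarithmic potential of its equilibrium measure.
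\end{enumerate}

\begin{Prop}\label{rigid}
Let $f,g,p\in K[z]$ have degrees $d\geq2$, $e\geq2$ and $s\geq1$, with $f$ monic. Let $X\subseteq\Kb$ be an infinite Galois-stable set such that $X$ is $f$-small and $p(X)$ is $g$-small. Then $u=\ell(g)\ell(p)^{e-1}$ is a root of unity. Moreover, for almost every archimedean $v$, we have
\[G_g\circ p=s\,G_f\]
when $f,g,p$ are regarded as complex polynomials through $\sigma_v$.
\end{Prop}
\begin{proof}
Choose pairwise disjoint, finite, non-empty, Galois-stable sets $X_j\subseteq X$ whose cardinalities $N_j$ tend to infinity. There is a bound $R$ such that, for each $k$ and all sufficiently large $j$,
\begin{equation}\label{bounded}
\max\left\{|x|_v,\ |f^{\circ k}(x)|_v,\ |g^{\circ k}(p(x))|_v\right\}\leq R_v\qquad(x\in X_j,\ v\in M).
\end{equation}
Put
\[\Delta_j=\prod_{x,y\in X_j,\ x\neq y}(x-y)\in K^\times,\qquad\delta(v)=\limsup_{j\to\infty}\frac{\log|\Delta_j|_v}{N_j^2}.\]
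For large $j$, the functions $N_j^{-2}\log|\Delta_j|_v$ are bounded above by the integrable function $\log(\max\{1,|2|_v\}R_v)$. They have integral $0$ by the product formula, so Fatou's lemma gives
\begin{equation}\label{fatou}
\int_M\delta(v)\,dv\geq0.
\end{equation}

To bound $\delta(v)$ from above, let $P$ be $f^{\circ k}$ or $g^{\circ k}\circ p$, and put $D=\deg(P)$ and $\rho=R_v/|\ell(P)|_v$. For $i=qD+r$ with $0\leq r<D$, the polynomial $\phi_i=z^r(P/\ell(P))^q$ is monic of degree $i$. By Vandermonde's formula,
\[\Delta_j=\pm\left(\det\left(\phi_i(x)\right)_{0\leq i<N_j,\ x\in X_j}\right)^2.\]
For large $j$, \eqref{bounded} gives $|\phi_i(x)|_v\leq R_v^D\rho^{\lfloor i/D\rfloor}$ on $X_j$. Expanding the determinant, we obtain
\[|\Delta_j|_v^{1/2}\leq N_j!\,R_v^{DN_j}\,\rho^{N_j^2/(2D)+O(N_j)},\]
and so $\delta(v)\leq D^{-1}\log\rho$. Now let $k\to\infty$. Since $\ell(f^{\circ k})=1$ and $\ell(g^{\circ k}\circ p)=\ell(g)^{(e^k-1)/(e-1)}\ell(p)^{e^k}$, the two choices of $P$ give
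\[\delta(v)\leq0\qquad\text{and}\qquad\delta(v)\leq-\frac{\log|u|_v}{s(e-1)}.\]
Both right-hand sides have integral $0$. By \eqref{fatou}, it follows that
\begin{equation}\label{ae}
\delta(v)=0\quad\text{and}\quad|u|_v=1
\end{equation}
for almost every $v$. By the Northcott property, $u$ has finitely many powers, so it is a root of unity.

Fix an archimedean $v$ satisfying \eqref{ae}, and embed $\Kb$ in $\C$ by $\sigma_v$. The functions $G_f$ and $s^{-1}G_g\circ p$ both satisfy the hypotheses of (P3), so their zero sets $E_1$ and $E_2$ have capacity $1$. By \eqref{bounded}, the set $\bigcup_jX_j$ is bounded and its accumulation points lie in $E=E_1\cap E_2$. Thus every compact neighborhood of $E$ contains $X_j$ for all large $j$, and so has transfinite diameter at least $\exp\delta(v)=1$. By (P1), the capacity of $E$ is also $1$. By (P2), the equilibrium measure of $E$ is therefore that of $E_1$ and that of $E_2$. Now (P3) gives $G_f=s^{-1}G_g\circ p$.
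\end{proof}

\subsection{A normal form}
Let $T_a$ be the Chebyshev polynomial defined by $T_a(w+w^{-1})=w^a+w^{-a}$. For the Julia set $J$ of a polynomial of degree $\geq2$, let $\Sigma(J)$ consist of the polynomials of degree $\geq2$ with Julia set $J$ and the polynomials of degree one that map $J$ onto itself.

\begin{Thm}[{Beardon \cite{Bea90}, Schmidt--Steinmetz \cite{SS95}; see also \cite{AH96}}]\label{SS}
After an affine change of coordinate, one of the following holds.
\begin{enumerate}
\item[(I)] $J$ is the unit circle and $\Sigma(J)=\{\omega z^a\colon|\omega|=1,\ a\geq1\}$.
\item[(II)] $J=[-2,2]$ and $\Sigma(J)=\{\pm T_a\colon a\geq1\}$.
\item[(III)] $\Sigma(J)=\{\omega h^{\circ k}\colon\omega\in U,\ k\geq0\}$, where $U$ is a finite group of roots of unity and $h$ is a polynomial of degree $\geq2$ with $h(\omega z)=\omega^{\deg(h)}h(z)$ for all $\omega\in U$.
\end{enumerate}
\end{Thm}

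We use one notation for the three types. In types (I) and (II), let $\sD=\Z_{>0}$, and let $P_a=z^a$ and $P_a=T_a$, respectively. In type (III), let $\sD$ be the set of powers of $\deg(h)$, and let $P_a$ be the iterate of $h$ of degree $a$. In type (II) put $U=\{\pm1\}$, and in type (I) let $U$ be a finite group of roots of unity, to be chosen below. In every type,
\begin{equation}\label{rules}
P_a\circ P_b=P_{ab}\quad\text{and}\quad P_a(\omega z)=\omega^aP_a(z)\qquad(a,b\in\sD,\ \omega\in U).
\end{equation}

\begin{Prop}\label{normal}
Let $f,g,c\in\C[z]$ with $d,e\geq2$, and suppose that the set $X$ of all solutions for large pairs is infinite. Without changing $S$, $d$, $e$ or $t$, we can arrange that
\[f=\alpha P_d\quad\text{and}\quad g=\beta P_e\qquad(\alpha,\beta\in U)\]
for one of the three types, and that one of the following holds:
\begin{enumerate}
\item the set $Y=\{x\in\C\colon x\text{ and }c(x)\text{ are $f$-preperiodic}\}$ is finite;
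\item $c$ is an $f$-preperiodic constant;
\item $t\in\sD$ and $c=\gamma P_t$ with $\gamma\in U$.
\end{enumerate}
\end{Prop}
\begin{proof}
Neither $S$ nor the cardinality of $Y$ changes if we conjugate $f,g,c$ by the same affine map, or if we re-embed their field of coefficients in $\C$. Conjugate so that $f$ is monic, and let $K$ be generated by the coefficients of $f,g,c$. Then $X$ and $Y$ are Galois-stable subsets of $\Kb$.

By Lemma~\ref{small}~(2), $X$ is both $f$-small and $g$-small. So Proposition~\ref{rigid} applies to $(f,g,z)$ and $X$. If (1) and (2) both fail, then $Y$ is infinite and $t\geq1$. In that case Proposition~\ref{rigid} also applies to $(f,f,c)$ and $Y$, by Lemma~\ref{small}~(1).

Re-embed $K$ by a $\sigma_v$ for which the resulting conclusions hold. Then $\ell(g)$ is a root of unity and $G_g=G_f$, so $g\in\Sigma(J(f))$. If (1) and (2) fail, then moreover $\ell(c)$ is a root of unity and $G_f\circ c=tG_f$. This identity shows that the compact set $\{G_f=0\}$ is completely invariant under $c$ and, when $t\geq2$, that every other point has unbounded $c$-orbit. Hence $c\in\Sigma(J(f))$.

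Now apply Theorem~\ref{SS}. In type (I), the circle $J(f)$ has radius $1$ by (P3), so the change of coordinate can be taken to be a translation. This preserves leading coefficients, and we let $U$ be generated by $\ell(g)$, together with $\ell(c)$ if (1) and (2) fail.
\end{proof}

\section{Proofs of the theorems}

\subsection{Rank-two recurrence for triples in normal form}\label{secnormal}

\begin{Prop}\label{endgame}
If $(f,g,c)$ is as in the conclusion of Proposition~\ref{normal}, then $S$ is semi-linear.
\end{Prop}
\begin{proof}
By \eqref{rules}, we have
\[f^{\circ m}=\alpha_mP_{d^m}\quad\text{and}\quad g^{\circ n}=\beta_nP_{e^n},\]
where $(\alpha_m)$ and $(\beta_n)$ are the orbits of $1$ under the self-maps $\omega\mapsto\alpha\omega^d$ and $\omega\mapsto\beta\omega^e$ of $U$. For distinct $a,b\in\sD$, the set
\[Z_{a,b}=\{x\in\C\colon P_a(x)\in U\cdot P_b(x)\}\]
is finite. By \eqref{rules}, it is mapped into itself by every $P_q$ and by multiplication by elements of $U$. In particular, its points are $f$-preperiodic.

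\medskip

\textbf{Case 1.} The set $Y$ is finite.

Let $\la$ be a solution for $(m,n)$. If $d^m\neq e^n$, then $\la\in Z_{d^m,e^n}$. So $\la$ and $c(\la)=f^{\circ m}(\la)$ are preperiodic, that is, $\la\in Y$. If $d^m=e^n$, then $f^{\circ m}$ is a scalar multiple of $g^{\circ n}$, so $f^{\circ m}=g^{\circ n}$ or $c(\la)=0$.

If $c\neq0$, let $S_0$ consist of the large pairs with $f^{\circ m}=g^{\circ n}$, and let $\La=Y\cup c^{-1}(0)$. If $c=0$, let $S_0$ consist of the large pairs with $d^m=e^n$, and let $\La=Y$. In both cases $S_0$ is semi-linear by Lemma~\ref{return}~(2). For $(m,n)\in S_0$, every root of the non-constant polynomial $f^{\circ m}-c$ is a solution, so $S_0\subseteq S$. Lemma~\ref{reduce} now applies.

\medskip

\textbf{Case 2.} The polynomial $c$ is an $f$-preperiodic constant.

Let $a,b\in\sD$ be coprime. The curve $P_b(x)=P_a(y)$ in $\C^2$ is irreducible, by the following classical argument. If $x$ and $y$ are given the weights $a$ and $b$, the part of top weight of its equation is $\ell(P_b)x^b-\ell(P_a)y^a$, which is irreducible. The image of the finite morphism $(P_a,P_b)\colon\C\to\C^2$ is a closed curve contained in this one, so the two coincide.

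Given $(m,n)$, write $d^m/e^n=a/b$ in lowest terms. Then $a$, $b$ and $k=\gcd(d^m,e^n)$ lie in $\sD$, and \eqref{system} says that $(P_a,P_b)$ sends $P_k(\la)$ to $(\alpha_m^{-1}c,\beta_n^{-1}c)$. As $P_k$ is surjective,
\begin{equation}\label{criterion}
(m,n)\in S\iff P_b(\alpha_m^{-1}c)=P_a(\beta_n^{-1}c).
\end{equation}

Since $c$ is preperiodic, it lies in $Z=Z_{d^i,d^j}$ for some $i\neq j$. Both sides of the equality in \eqref{criterion} are therefore functions from $\Z_{\geq0}^2$ to the finite set $Z$. It is enough to show that they have semi-linear fibers.

The functions $\alpha_m^{-1}c$ and $\beta_n^{-1}c$ have semi-linear fibers by Lemma~\ref{return}~(1). Write $d=\prod_q q^{i_q}$ and $e=\prod_q q^{j_q}$, where $q$ runs over the primes dividing $de$ in types (I) and (II), and $q=\deg(h)$ in type (III). Then $P_a$ and $P_b$ are the composites, over $q$, of the maps
\[P_q^{\circ\max\{0,\,i_qm-j_qn\}}\quad\text{and}\quad P_q^{\circ\max\{0,\,j_qn-i_qm\}},\]
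respectively. Applying one such map to a $Z$-valued function of $(m,n)$ with semi-linear fibers gives another such function, by Lemma~\ref{return}~(1) for $\phi=P_q$ and the finitely many $x,y\in Z$. This settles Case~2.

\medskip

\textbf{Case 3.} We have $c=\gamma P_t$.

If $f$, $g$ and $c$ all vanish at $0$, then $S=\Z_{\geq0}^2$. This covers type (I), type (II) with $d,e,t$ all odd, and type (III) with $h(0)=0$. In the two remaining cases we exhibit a finite set $\La$ as in Lemma~\ref{reduce}.

\smallskip

\textbf{Case 3.1.} The type is (II), and one of $d,e,t$ is even.

Let $(m,n)\in S$ be large. The number $w+w^{-1}$ is a solution if and only if
\[w^{d^m\pm t}=\alpha_m\gamma\quad\text{and}\quad w^{e^n\pm t}=\beta_n\gamma\]
for some choice of the two signs. The exponents are non-zero and the right-hand sides are $\pm1$. So $w$ is a root of unity, and its odd powers satisfy the same equations. We may therefore assume that the order of $w$ is a power of $2$.

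Let $2^r$ be the largest power of $2$ dividing $t$, so that $m,n>r$. One of the two exponents is not divisible by $2^{r+1}$: the first if $d$ is even, the second if $e$ is even, and both if only $t$ is even. Hence the order of $w$ divides $2^{r+1}$, and we can take $\La=\{w+w^{-1}\colon w^{2t}=1\}$.

\smallskip

\textbf{Case 3.2.} The type is (III), and $h(0)\neq0$.

Setting $z=0$ in $h(\omega z)=\omega^{\deg(h)}h(z)$ shows that $\omega^{\deg(h)}=1$. So $h(\omega z)=h(z)$, and $(\omega h)^{\circ i}=\omega h^{\circ i}$, for $\omega\in U$ and $i\geq1$. For a large pair $(m,n)$ we have $d^m,e^n>t$, and therefore
\[f^{\circ m}=(\alpha h)^{\circ i}\circ c\quad\text{and}\quad g^{\circ n}=(\beta h)^{\circ j}\circ c\]
for some $i,j\geq1$. Thus $\la$ is a solution if and only if $y=c(\la)$ is fixed by $(\alpha h)^{\circ i}$ and by $(\beta h)^{\circ j}$. If $\alpha=\beta$, take $\La=c^{-1}(y_0)$, where $y_0$ is a fixed point of $\alpha h$. If $\alpha\neq\beta$, the equalities $y=\alpha h^{\circ ij}(y)=\beta h^{\circ ij}(y)$ force $y=0$, and we take $\La=c^{-1}(0)$.
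\end{proof}

\subsection{Rank-two recurrence in general}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $d,e\geq2$. If the set of solutions for large pairs is finite, take it as $\La$ in Lemma~\ref{reduce}. Otherwise, apply Propositions~\ref{normal} and~\ref{endgame}.

By symmetry, the remaining case is $d\geq2$ and $e=1$. Let $S_0$ consist of the large pairs with $g^{\circ n}=c$. It is semi-linear by Lemma~\ref{return}~(1), applied to the self-map $p\mapsto g\circ p$ of $\C[z]$. It lies in $S$ because $f^{\circ m}-c$ is non-constant for $m>t$. Let $\La$ be the set of solutions for all other large pairs, and let $K$ be generated by the coefficients of $f,g,c$. Each element of $\La$ is a root of a non-zero polynomial $g^{\circ n}-c\in K[z]$ of degree at most $\max\{1,t\}$. The set $\La$ is Galois-stable, so it is finite by parts (2) and (3) of Lemma~\ref{small}. Lemma~\ref{reduce} concludes the proof.
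\end{proof}

\subsection{Three polynomials of degree one}\label{seclinear}
This subsection alone uses Lang's theorem \cite{Lan60}: an irreducible curve in $(\C^\times)^2$ that contains infinitely many points of a finitely generated subgroup is a translate of a subtorus. It also uses the fact that a finitely generated subring of $\C$ has a finitely generated unit group \cite[Chapter~2]{Lan83}. The division into cases follows \cite{Zha26}. Our treatment of the last case is a form of Xie's observation, recorded in \cite[\S~4.3]{Zha26}, that Siegel's theorem can replace linear forms in logarithms.

\begin{proof}[Proof of Theorem~\ref{linear}]
If $f(z)=z+B$ with $B\neq0$, put $\varphi(z)=(c(z)-z)/B$ and $x_m=m$. Otherwise, write $f(z)=z_0+A(z-z_0)$, and put $\varphi(z)=(c(z)-z_0)/(z-z_0)$ and $x_m=A^m$. Define $\psi$ and $y_n$ from $g$ in the same way. Except for at most two values of $\la$, each of which contributes a semi-linear set $S(\la)$, the system \eqref{system} reads
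\[(\varphi(\la),\psi(\la))=(x_m,y_n).\]
The image of the remaining $\la$ under $(\varphi,\psi)$ is cofinite in its Zariski closure $\Gamma\subseteq\C^2$. For fixed $x$ and $y$, the conditions $x_m=x$ and $y_n=y$ are semi-linear by Lemma~\ref{return}~(1). So it is enough to prove that
\[S'=\{(m,n)\colon(x_m,y_n)\in\Gamma\}\]
is semi-linear. For the same reason, we may assume that $\varphi$ and $\psi$ are non-constant and that $\Gamma$ contains infinitely many distinct points $(x_m,y_n)$.

If $f$ and $g$ are both non-trivial translations, then $\Gamma$ is a line through the origin, and Lemma~\ref{return}~(2) applies. If neither is, then $\Gamma\cap(\C^\times)^2$ is a translate of a subtorus by Lang's theorem. So $S'$ is the intersection of $\Z_{\geq0}^2$ with a coset of a subgroup of $\Z^2$, and Theorem~\ref{GS} applies.

Finally, suppose that exactly one is, say $x_m=m$ and $y_n=A^n$. Since $\varphi$ is a polynomial of degree one and $\psi$ is a M\"obius map with $\psi(\infty)=\ell(c)$, the curve $\Gamma$ has an equation $(x-\kappa)(y-\ell(c))=\kappa'$ with $\kappa'\neq0$. For $(m,n)\in S'$, both $A^n$ and $A^n-\ell(c)$ are therefore units of $\Z[A,1/A,\ell(c),\kappa,1/\kappa']$. Lang's theorem for the line $x-y=\ell(c)$ leaves finitely many values of $A^n$. Each of them determines $m$, which contradicts our assumption on $\Gamma$.
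\end{proof}

\end{document}
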